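\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{Sch\"affer's conjecture for a positive proportion of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"affer conjectured that $1^k+2^k+\cdots+x^k=y^n$ has no solution with $x\ge2$, except for five pairs $(k,n)$. We prove this for a positive proportion of all pairs $(k,n)$, with no restriction on $x$. Among the pairs with $k\le\varepsilon N$ and $n\le N$, the proportion is $1-O(\varepsilon)$ for large $N$. The proof combines a gap principle between different binomial Thue equations with a $p$-adic count of small solutions. We also show that for almost all $x$, the sum is not a square for any even $k$.
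\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following problem was posed by Sch\"affer \cite{Sch} in 1956.

\begin{conj}
Write $S_k(x)=1^k+2^k+\cdots+x^k$. If
\begin{equation}\label{main}
S_k(x)=y^n
\end{equation}
holds in positive integers with $x,n\ge2$, then either $(k,n)$ is one of $(1,2)$, $(3,2)$, $(3,4)$, $(5,2)$, or $(x,y,k,n)=(24,70,2,2)$.
\end{conj}

Call a pair $(k,n)$ with $n\ge2$ \emph{exceptional} if \eqref{main} has a solution with $x\ge2$. According to the conjecture there are five exceptional pairs.

Sch\"affer proved finiteness for each pair outside his list of four. Gy\H{o}ry, Tijdeman and Voorhoeve \cite{GTV} made this effective and allowed $n$ to vary. The conjecture is known for $k\le11$ by Bennett, Gy\H{o}ry and Pint\'er \cite{BGP}, for even $k\le42$ by Chen, Choi and Houle \cite{CCH}, and for $n=2$ and even $k\le58$ by Jacobson, Pint\'er and Walsh \cite{JPW}. These proofs need a computation for each $k$. For general $k$, Pint\'er \cite{P97} showed that an exceptional pair satisfies $n\ll k\log 2k$. Together, these results decide a set of pairs of density zero.

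Another line of work restricts $x$ and leaves both exponents free. Hajdu \cite{Haj} treated certain congruence classes, B\'erczes, Hajdu, Miyazaki and Pink \cite{BHMP} treated $x<25$ with $n\ge3$, and Pint\'er \cite{P26} treated all $x\le10^6$ with $x\equiv0,3\pmod4$. A density theorem in this direction, for one fixed even $k$ and an arbitrary first term, is due to Patel and Siksek \cite{PS}.

As in \cite{BGP,CCH}, we use the factors $x$ and $x+1$ of $S_k(x)$ to descend to a binomial equation. Its coefficients are built from the numerator of a Bernoulli number, so their logarithmic height can be of order $k\log k$. The standard bounds from linear forms in logarithms exclude only exponents $n$ larger than this height. To go below it, we compare solutions of \emph{different} equations. Theorem~\ref{gap} gives an absolute constant $\kappa$ such that, for $n\ge\kappa$ and $H\ge e^{n}$, the equations
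\[
Au^n-Bv^n=1,\qquad 1\le A,B\le H,
\]
taken all together, produce at most $H^{4\kappa/n}$ values of $Bv^n$ exceeding $H^{2\kappa}$. This disposes of the large solutions of \eqref{main} for most $k$.

Small solutions need a separate argument, because a Bernoulli numerator might be divisible by high prime powers. We show that many small solutions would be too close to one another $p$-adically. No hypothesis on Bernoulli numbers is required.

Our main result is the following. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
For $16\le K\le N\le K^2$, the number of exceptional pairs $(k,n)$ with $k\le K$ and $n\le N$ is
\[
\ll KN\left(\frac KN+\frac{\log\log K}{\log K}\right).
\]
\end{theorem}

Thus the conjecture holds for $100\%$ of these pairs as soon as $N/K\to\infty$, however slowly. Taking $K=\lfloor\varepsilon N\rfloor$ with $\varepsilon$ small and fixed gives a positive density.

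\begin{corollary}
There is a constant $c>0$ such that, for all large $N$, at least $cN^2$ pairs $(k,n)$ with $k,n\le N$ have $x=y=1$ as the only solution of \eqref{main}.
\end{corollary}

For the smallest exponent we prove a complementary result, which is uniform in $k$.

\begin{theorem}\label{thm:squares}
There is a constant $c>0$ such that, for all large $X$, at most
\[
X\exp(-c\log X/\log\log X)
\]
positive integers $x\le X$ make $S_k(x)$ a square for at least one even $k\ge2$.
\end{theorem}

\section{Descent step}

Let $v_p$ be the $p$-adic valuation with $v_p(p)=1$, and put $h(u/v)=\log\max\{|u|,|v|\}$ for coprime integers $u,v$. Until the end of Section~\ref{sec:proof}, $K$ is larger than a suitable absolute constant and
\[
W=2K\log K.
\]

Let $4\le k\le K$. In terms of Bernoulli numbers,
\[
S_k(X)=\frac{X^k}2+\frac1{k+1}\sum_{\substack{0\le j\le k\\ j\text{ even}}}\binom{k+1}jB_jX^{k+1-j},
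\qquad S_k(-1-X)=(-1)^{k+1}S_k(X).
\]
Put $C_k=(k+1)\prod_{p\le k+1}p$, and let $s=1$ for even $k$ and $s=2$ for odd $k$. By the von Staudt--Clausen theorem,
\[
C_kS_k(X)=X^sT_k(X),\qquad T_k\in\Z[X].
\]
The integer $\delta_k=T_k(0)$ equals $C_kB_k$ or $C_kkB_{k-1}/2$ according as $k$ is even or odd, so it is non-zero. Since $|B_j|\le j!$ and $\log C_k\ll k$, we have $\log|C_k\delta_k|\le W$. A solution of \eqref{main} satisfies
\begin{equation}\label{descent}
|z|^s\,|T_k(z)|=C_ky^n\qquad\text{for } z\in\{x,-1-x\}.
\end{equation}

\begin{lemma}\label{twist}
Suppose that \eqref{main} holds with $4\le k\le K$.
\begin{enumerate}
\item There are positive rationals $\alpha,\beta$ with $(1+1/x)^2=\alpha\beta^n$ and $h(\alpha)\le2W$.
\item If $p\mid x(x+1)$ and $p-1\nmid k$, then $p\mid y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ divide $z\in\{x,-1-x\}$, and put $a=v_p(z)$. If $a>v_p(\delta_k)$, then $v_p(T_k(z))=v_p(\delta_k)$, and \eqref{descent} gives
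\[
sa\equiv v_p(C_k)-v_p(\delta_k)\pmod n.
\]
Hence, whether or not $a>v_p(\delta_k)$, the number $2a$ is congruent modulo $n$ to an integer of absolute value at most $2v_p(C_k\delta_k)$. Take these integers, with the appropriate signs, as the exponents in $\alpha$. This proves (1).

If $p\mid x(x+1)$, then $S_k(x)$ is congruent modulo $p$ to a multiple of $\sum_{j=1}^{p-1}j^k$. This sum is divisible by $p$ when $p-1\nmid k$, which proves (2).
\end{proof}

For a prime $p$ and an integer $a\ge1$, let $T_{p,a}\in\Z_p[X]$ be the monic polynomial whose roots are the roots of $T_k$ in $\overline{\Q}_p$ of valuation $a$, with multiplicity. Let $r_{p,a}\ge0$ be its degree.

\begin{lemma}\label{factor}
We have $\sum_{p,a}r_{p,a}\,a\log p\le W$. If $z\in\Z$ and $v_p(z)=a$, then
\[
v_p(T_{p,a}(z))\ge v_p(T_k(z))-v_p(\delta_k).
\]
\end{lemma}

\begin{proof}
The monic polynomial $\prod_aT_{p,a}$ divides $T_k$ in $\Z_p[X]$. Comparing constant terms gives $\sum_ar_{p,a}a\le v_p(\delta_k)$, and the first claim follows. Every root $\xi$ of $T_k/T_{p,a}$ has $v_p(\xi)\ne a$, so $v_p(z-\xi)\le v_p(\xi)$. The valuation of $T_k/T_{p,a}$ at $z$ is therefore at most its valuation at $0$, which is at most $v_p(\delta_k)$.
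\end{proof}

\section{Local constraints}

A solution of \eqref{main} with $x\ge2$ will be called \emph{small} if
\[
\log(x+1)\le\frac{n\log K}{200},
\]
and \emph{large} otherwise. Call $k\in[4,K]$ \emph{admissible} if at most $(\log K)/100$ primes $p$ satisfy $p-1\mid k$. Since $\sum_{p\le K+1}K/(p-1)\ll K\log\log K$,
\begin{equation}\label{admissible}
\#\{k\le K: k\text{ is not admissible}\}\ll \frac{K\log\log K}{\log K}.
\end{equation}

We count small solutions with two lemmas. The first uses Mahler's device of sorting solutions by their approximate valuations. The second is a determinant estimate in the spirit of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}.

\begin{lemma}\label{classes}
Let $\mathcal S$ be a set of at most $t$ primes, where $t\ge1$, and let $L\ge3$. There are at most $2^{10t}$ positive integers $x$ such that $0.9L<\log(x+1)\le L$ and the part of $x(x+1)$ prime to $\mathcal S$ is at most $e^{L/4}$.
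\end{lemma}

\begin{proof}
For each $p\in\mathcal S$, record whether $p\mid x$, and record
\[
b_p=\lfloor 4t\,v_p(x(x+1))(\log p)/L\rfloor.
\]
As $\sum b_p\le8t$, there are at most $2^t\binom{9t}t\le2^{10t}$ possible records. If $x$ and $x'$ have the same record, then
\[
\log\bigl(\gcd(x,x')\gcd(x+1,x'+1)\bigr)\ge\frac L{4t}\sum b_p\ge\log(x(x+1))-\frac L2>1.3L-\log2>L.
\]
This product divides $x-x'$, and $|x-x'|<e^L$. So $x=x'$.
\end{proof}

\begin{lemma}\label{vandermonde}
Let $f\in\Z_p[X]$ be monic of degree $r\ge1$. Let $z_1,\dots,z_m$ be distinct integers with $m\ge2r$ and $v_p(f(z_i))\ge\mu\ge0$ for all $i$. Then
\[
\sum_{i<j}v_p(z_i-z_j)\ge\frac{\mu m^2}{4r}.
\]
\end{lemma}

\begin{proof}
In the Vandermonde determinant, replace $X^{qr+b}$, where $0\le b<r$, by the monic polynomial $f(X)^qX^b$. The determinant is unchanged, so its valuation is at least $\mu\sum_{0\le l<m}\lfloor l/r\rfloor$. Splitting this sum by residues modulo $r$ and using convexity, it is at least $\mu m(m-r)/(2r)\ge\mu m^2/(4r)$.
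\end{proof}

\begin{prop}\label{small}
Let $k$ be admissible and $M\ge10^5K$. The number of $x<\exp(K^3)$ which occur in a small solution with some exponent $n\ge M$ is
\[
\ll K^2/M+K^{1/2}.
\]
\end{prop}

\begin{proof}
For each such $x$, fix one small solution $(x,y,n)$ with $n\ge M$. Apart from $O(1)$ values, these $x$ fall into $O(\log K)$ ranges
\[
0.9L<\log(x+1)\le L,\qquad L=3(10/9)^j,\quad j\ge0.
\]
Fix one range.

Let $\mathcal S$ consist of the primes with $p-1\mid k$ and the primes with $v_p(\delta_k)>M/4$. The latter have product at most $e^{4W/M}\le K$. For squarefree $q\le K^{1/10}$, let $\mathcal S_q$ be $\mathcal S$ together with the prime factors of $q$. An integer up to $K$ has $O(\log K/\log\log K)$ distinct prime factors, so $\#\mathcal S_q\le(\log K)/50$. Apply Lemma~\ref{classes} to each $\mathcal S_q$. We find that all but $K^{3/10}$ of our $x$ have the following property:
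\begin{equation}\label{star}
\text{for every such $q$, the part of $x(x+1)$ prime to $\mathcal S_q$ exceeds $e^{L/4}$.}
\end{equation}
Let $m$ be the number of our $x$ satisfying \eqref{star}, and suppose $m>0$. We claim that
\begin{equation}\label{claim}
L\ge\frac{M\log K}{20K}\qquad\text{and}\qquad m\le\frac{16W}L.
\end{equation}
The proposition follows by summing over the geometric progression of values of $L$.

By Lemma~\ref{twist}(2), every prime factor of $x(x+1)$ outside $\mathcal S$ divides $y$. So \eqref{star} forces $y>K^{1/10}$. Since $y^M\le S_k(x)\le x^{K+1}$, the first inequality in \eqref{claim} follows.

For the second, put $a_0=20L/\log K$. For $x$ satisfying \eqref{star}, let
\[
\mathcal P(x)=\{p\notin\mathcal S: 1\le v_p(x(x+1))\le a_0\}.
\]
Let $m_{p,a}$ count those $x$ for which $p\in\mathcal P(x)$ and $v_p(x(x+1))=a$. The primes with $v_p(x(x+1))>a_0$ have product at most $e^{2L/a_0}=K^{1/10}$. Hence \eqref{star} gives
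\begin{equation}\label{mass}
\sum_{p,a}m_{p,a}\,a\log p>\frac{mL}4.
\end{equation}

Let $p\in\mathcal P(x)$ divide $z\in\{x,-1-x\}$, with $v_p(z)=a$. Since the solution is small, $a\le a_0\le n/9$. As $p\mid y$, equation \eqref{descent} and Lemma~\ref{factor} give
\[
v_p(T_{p,a}(z))\ge n-2a-M/4\ge M/2.
\]
In particular, $r_{p,a}\ge1$ whenever $m_{p,a}\ge1$.

By Lemma~\ref{factor}, the pairs with $m_{p,a}<2r_{p,a}$ contribute at most $2W$ to \eqref{mass}. Write $\sum'$ for a sum over the pairs with $m_{p,a}\ge2r_{p,a}>0$. Consider the product of all differences of the $2m$ distinct integers $x$ and $-1-x$. Its absolute value is at most $e^{4m^2L}$. For a given $p$, different values of $a$ concern disjoint sets of these integers. Lemma~\ref{vandermonde} therefore gives
\[
\frac M8\,{\sum}'\,\frac{m_{p,a}^2}{r_{p,a}}\log p\le4m^2L.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{factor},
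\[
\Bigl({\sum}'m_{p,a}\,a\log p\Bigr)^2\le\frac{32m^2L}M\,{\sum}'r_{p,a}a^2\log p
\le\frac{32m^2L}M\,a_0W=\frac{1280K}Mm^2L^2\le\Bigl(\frac{mL}8\Bigr)^2.
\]
Thus \eqref{mass} yields $mL/4<mL/8+2W$, which proves \eqref{claim}.
\end{proof}

One value of $x$ may serve several exponents. The next statement accounts for this.

\begin{corollary}\label{smallexp}
If $k$ is admissible, then only $O(K)$ exponents $n\in[10^5K,K^2]$ admit a small solution.
\end{corollary}

\begin{proof}
Given such a solution, let $\nu(x)$ be the largest exponent for which $S_k(x)$ is a perfect power. Then $n\mid\nu(x)$, and the solution with exponent $\nu(x)$ is also small. Moreover $x<\exp(K^3)$ and $\nu(x)\le K^4$. In particular, $\nu(x)$ has at most $K^{1/10}$ divisors.

Let $M=2^i\cdot10^5K$ and $J=2^j$ with $i,j\ge0$. We count the $n\in[M,2M)$ arising from an $x$ with $J\le\nu(x)/n<2J$. By Proposition~\ref{small} there are $O(K^2/(JM)+K^{1/2})$ such $x$. Each gives at most $\min\{J,K^{1/10}\}$ values of $n$. So the count is
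\begin{equation}\label{first}
\ll K^2/M+K^{3/5}.
\end{equation}

For large $J$ we can do better. The $x$ giving at most $J^{1/2}$ values contribute $O(K^2M^{-1}J^{-1/2}+K^{3/5})$. If $x$ gives more, then $\nu(x)$ has more than $J^{1/2}$ divisors below $2J$. Each is the product of a divisor of $n$ and a divisor of $\nu(x)/n$, and the latter number has $O(J^{1/8})$ divisors. Hence $n$ has $\gg J^{3/8}$ divisors below $2J$. The number of $n<2M$ with this property is $\ll MJ^{-3/8}\log4J$. So the count is also
\begin{equation}\label{second}
\ll MJ^{-1/4}+K^{3/5}.
\end{equation}

Use \eqref{first} for $J\le(M/K)^8$ and \eqref{second} for the remaining $J\le K^4$. The total for a given $M$ is $\ll(K^2/M)\log(M/K)+K^{3/5}\log K$. Summing over $M\le K^2$ gives $O(K)$.
\end{proof}

\section{Linear forms in logarithms}

We use the following estimate of Laurent, Mignotte and Nesterenko \cite[Corollaire 3]{LMN}. Its rational case is also recorded in \cite{Bug}.

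\begin{theorem}\label{LMN}
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent rationals, let $b_1,b_2$ be positive integers, and let $a_i\ge\max\{h(\alpha_i),1\}$. Suppose that $E\ge3$ satisfies $E\le1+a_i/\log\alpha_i$ and $\log E\le3a_i/2$ for $i=1,2$. Then
\[
\log|b_2\log\alpha_2-b_1\log\alpha_1|\ge-35.1\,a_1a_2V^2(\log E)^{-3},
\]
where $V=\max\{\log(b_1/a_2+b_2/a_1)+\log\log E+0.47,\ 10\log E\}$.
\end{theorem}

Put $c_0=3510$.

\begin{corollary}\label{twolog}
Let $\alpha,\beta$ be positive rationals, let $n\ge1$, and suppose $\Lambda=\log\alpha+n\log\beta\ne0$. Let $G\ge2$ and
\[
a\ge\max\{h(\alpha),G,e^G|\log\alpha|\},\qquad b\ge\max\{h(\beta),G,e^G|\log\beta|\}.
\]
If $n\le ae^{8G}$, then $-\log|\Lambda|\le c_0ab/G$.
\end{corollary}

\begin{proof}
A positive rational $\omega\ne1$ satisfies $|\log\omega|\ge e^{-h(\omega)}$. Suppose first that $\alpha,\beta$ are multiplicatively dependent, or that their logarithms have the same sign. Then $|\Lambda|\ge|\log\omega|$ for some such $\omega$ with $h(\omega)\le\max\{a,b\}\le ab/G$. In the remaining case, apply Theorem~\ref{LMN} with $E=e^G$, for which $V=10G$.
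\end{proof}

The main result of this section is the following gap principle.

\begin{theorem}\label{gap}
There is an absolute constant $\kappa$ with the following property. Let $n\ge\kappa$ be an integer and $\rho\ge1$. Let $x_2>x_1\ge e^{\kappa n\rho}$ be integers such that
\begin{equation}\label{shape}
(1+1/x_i)^2=\alpha_i\beta_i^n,\qquad \alpha_i,\beta_i\in\Q_{>0},\qquad h(\alpha_i)\le n\rho.
\end{equation}
Then $|\log(\alpha_1/\alpha_2)|>ne^{-\kappa\rho}$. Consequently, at most $e^{2\kappa\rho}$ integers $x\ge e^{\kappa n\rho}$ have a representation of the form \eqref{shape}.
\end{theorem}

Corollary~\ref{twolog} suffices when $\log x_1$ and $\log x_2$ are comparable. Otherwise we use an interpolation determinant, following Laurent's method \cite{LMN}, in three variables with a separate weight for each. The closeness of $(\alpha_1/\alpha_2)^{1/n}$ to $1$ plays the role of the anchor in Bombieri's Thue--Siegel principle \cite{Bom}. Non-vanishing comes from the next lemma, a Wronskian argument of the kind used by Dyson \cite{Dys}.

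\begin{lemma}\label{zero}
Let $n,Q,D,J,R,R_0,R_1$ be positive integers, with $R\ge4$ even, such that
\[
n\ge R^2,\qquad D\ge R,\qquad R_1\ge RD,\qquad R_0\ge2nD,\qquad JR^2R_0>8nQ.
\]
Put $R_2=R$. Let $\xi_0,\xi_1,\xi_2$ be positive reals with $\xi_0\ne1$. Let $F$ be a complex linear combination of the monomials
\begin{equation}\label{monomials}
X_0^{nq+r}X_1^{ni-r}X_2^{r},\qquad 0\le q<Q,\quad 0\le r<n,\quad 1\le i\le D.
\end{equation}
If $\partial_0^{\tau_0}\partial_1^{\tau_1}\partial_2^{\tau_2}F$ vanishes at $(\xi_0^j,\xi_1^j,\xi_2^j)$ whenever $0\le j<J$ and $0\le\tau_\nu<R_\nu$, then $F=0$.
\end{lemma}

\begin{proof}
Let $V_r$ be the span of $X_1^{ni-r}X_2^r$ for $1\le i\le D$. For $\omega\in(\C^\times)^2$, let $\Phi_\omega$ send a polynomial in $X_1,X_2$ to the list of its derivatives $\partial_1^{\tau_1}\partial_2^{\tau_2}$ at $\omega$, with $\tau_1<R_1$ and $\tau_2<R$.

We first show that $\Phi_\omega$ is injective on the sum of any $R^2/4$ of the spaces $V_r$. Suppose it kills $\sum_{r\in I}\phi_r(X_1)X_2^r$, where each term is a non-zero element of $V_r$ and $1\le w=\#I\le R^2/4$. The $\phi_r$ are linearly independent, because their exponents lie in different classes modulo $n$. Their Wronskian with respect to $X_1\partial_1$ is a power of $X_1$ times a non-zero polynomial in $X_1^n$ of degree at most $wD$. Its order at $\omega_1$ is therefore at most $wD$.

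On the other hand, the matrix $\bigl(\binom r\tau\bigr)_{\tau<R,\,r\in I}$ has rank $w'=\min\{R,w\}$. So the span of the $\phi_r$ contains $w'$ independent elements of order at least $R_1$ at $\omega_1$. Hence $w'(R_1-w)\le wD$. This gives $R_1\le R^2/4+RD/4\le RD/2$, a contradiction.

Now suppose $F\ne0$. Let $\mathcal B$ be the span of the coefficients of $F$ as a polynomial in $X_0$, and put $d=\dim\mathcal B\le nD$. Each coefficient lies in a single $V_r$, so $\mathcal B=\bigoplus_r(\mathcal B\cap V_r)$. Taking the $R^2/4$ largest summands, we see that every $\Phi_\omega$ has rank at least $R^2d/(4n)$ on $\mathcal B$.

Write $F=\sum_{l=1}^df_l(X_0)b_l(X_1,X_2)$, where the $b_l$ form a basis of $\mathcal B$. The $f_l$ are linearly independent, so their ordinary Wronskian is a non-zero polynomial of degree less than $dnQ$.

For $\zeta^n=1$, the polynomial $F$ is invariant under $(X_0,X_1,X_2)\mapsto(\zeta X_0,\zeta X_1,X_2)$. The vanishing hypothesis therefore holds at every point $(\zeta\xi_0^j,\zeta\xi_1^j,\xi_2^j)$. So at each of the $nJ$ distinct numbers $\zeta\xi_0^j$, the span of the $f_l$ contains at least $R^2d/(4n)$ independent elements of order at least $R_0$. Counting zeros of the Wronskian gives
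\[
nJ\cdot\frac{R^2d}{4n}\,(R_0-d)<dnQ.
\]
Since $R_0-d\ge R_0/2$, this contradicts $JR^2R_0>8nQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Fix
\[
\lambda=80,\qquad J=41\lambda^3,\qquad R=16J,
\]
and take $\kappa$ sufficiently large in terms of these numbers and $c_0$. Put
\[
G=\kappa\rho,\qquad L_i=\log x_i,\qquad\gamma_i=(1+1/x_i)^2,\qquad\alpha=\alpha_1/\alpha_2,\qquad\beta=\beta_1/\beta_2.
\]
Then $\gamma_1/\gamma_2=\alpha\beta^n$ and $L_2>L_1\ge nG$. Also
\[
0<\log\gamma_i\le2e^{-L_i},\qquad h(\alpha)\le2n\rho,\qquad h(\gamma_1)\le3L_1,\qquad nh(\beta)\le5L_2.
\]
Assume towards a contradiction that $|\log\alpha|\le ne^{-G}$.

\smallskip\noindent\emph{Step 1: $L_2/L_1$ is large and $\alpha\ne1$.}
We have $0<\log\alpha+n\log\beta\le2/x_1$, and hence $|\log\beta|\le2e^{-G}$. Corollary~\ref{twolog}, with $a=2n\rho$ and $b=5L_2/n$, gives $L_1-\log2\le10c_0L_2/\kappa$. Thus
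\begin{equation}\label{ratio}
L_2/L_1\ge\kappa/(20c_0).
\end{equation}
If $\alpha=1$, then $\log\gamma_2=\log\gamma_1+n\log\beta^{-1}$ and $|\log\beta|\le2/x_1$. Apply Corollary~\ref{twolog} to this form, with $L_1$ in place of $G$, and with $a=3L_1$ and $b=\max\{5L_2/n,L_1\}$. It gives $L_2-\log2\le3c_0b$. This contradicts \eqref{ratio} and $n\ge\kappa$. So $\alpha\ne1$.

\smallskip\noindent\emph{Step 2: the determinant.}
Put $(g_0,g_1,g_2)=(G,L_1,L_2)$ and
\[
U=RL_2,\qquad R_\nu=\lceil U/g_\nu\rceil,\qquad D=\lfloor L_2/L_1\rfloor,\qquad Q=\lceil4\lambda^3R^2R_0/n\rceil,\qquad P=nQD.
\]
Then $R_2=R$ and $U\le R_\nu g_\nu\le2U$. Using \eqref{ratio} and $L_1\ge nG$, we obtain
\[
D\ge R,\qquad RD\le R_1\le2RD,\qquad R_0\ge2nD,\qquad nQ\le5\lambda^3R^2R_0,
\]
and
\begin{equation}\label{P}
P\ge2\lambda^3R_0R_1R_2.
\end{equation}
So Lemma~\ref{zero} applies to $\xi=(\alpha^{1/n},\gamma_1^{1/n},\gamma_2^{1/n})$.

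Form a matrix with one column for each of the $P$ exponent vectors $(m_0,m_1,m_2)$ in \eqref{monomials}, one row for each $(j,\tau_0,\tau_1,\tau_2)$ as in the lemma, and entries
\[
\prod_{\nu=0}^2\binom{m_\nu}{\tau_\nu}\xi_\nu^{jm_\nu}.
\]
By the lemma it has rank $P$. Let $\Delta$ be a non-zero $P\times P$ minor.

\smallskip\noindent\emph{Step 3: a lower bound.}
At $\xi$, the monomial \eqref{monomials} takes the rational value $\alpha^q\gamma_1^i\beta^{-r}$. Each column therefore has a common denominator whose logarithm is at most
\[
J(2nQ\rho+3DL_1+5L_2)\le\frac{20J\lambda^3R^2}{\kappa}\,U+8JL_2\le U.
\]
Hence $\log|\Delta|\ge-UP$.

\smallskip\noindent\emph{Step 4: an upper bound.}
Since $|\log\xi_\nu|\le2e^{-g_\nu}$, we can write $\xi_\nu^j=1+\varepsilon$ with $|\varepsilon|\le e^{-g_\nu/2}$ for $j<J$. In each variable we use the identity
\[
\binom m\tau(1+\varepsilon)^m=\sum_{\sigma\ge\tau}(1+\varepsilon)^\tau\binom\sigma\tau\varepsilon^{\sigma-\tau}\cdot\binom m\sigma .
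\]
This writes our matrix as a product of two matrices. The inner index $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ runs over $0\le\sigma_\nu\le d_\nu$, where $(d_0,d_1,d_2)=(nQ,nD,n)$. In the variable $\nu$, the two factors are bounded, uniformly in the row and the column, by
\[
2^{R_\nu+\sigma_\nu}e^{(R_\nu-\sigma_\nu)g_\nu/2}
\qquad\text{and}\qquad
\frac{d_\nu^{\sigma_\nu}}{\sigma_\nu!}\le e^{R_\nu}\Bigl(\frac{d_\nu}{R_\nu}\Bigr)^{\sigma_\nu}.
\]
We have $d_0/R_0\le5\lambda^3R^2$, and $d_\nu/R_\nu\le n\le g_\nu$ for $\nu=1,2$. As $g_\nu\ge\kappa$, it follows that $2d_\nu/R_\nu\le e^{g_\nu/4}$ for each $\nu$. The product of the two bounds is thus at most $\exp(R_\nu g_\nu-\sigma_\nu g_\nu/4)$. By the Cauchy--Binet formula,
\[
|\Delta|\le(P!)^2\sum_{\Sigma}\exp\Bigl(6UP-\frac14\sum_{\sigma\in\Sigma}(\sigma_0g_0+\sigma_1g_1+\sigma_2g_2)\Bigr),
\]
where $\Sigma$ runs over the sets of $P$ distinct inner indices.

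There are at most $(8d_0d_1d_2)^P$ such sets. Since $d_\nu\ll U$, $P\le d_0d_1$ and $U\ge\kappa$, we have $8d_0d_1d_2P^2\le e^U$. If $\sum_\nu\sigma_\nu g_\nu<\lambda U$, then $\sigma_\nu<\lambda R_\nu$ for each $\nu$. By \eqref{P}, this holds for at most $P/2$ indices. Therefore
\[
\log|\Delta|\le(7-\lambda/8)UP=-3UP,
\]
which contradicts Step 3.

\smallskip
For the last assertion, choose one representation \eqref{shape} for each $x$. The numbers $(\log\alpha_i)/n$ lie in $[-\rho,\rho]$ and are more than $e^{-\kappa\rho}$ apart. There are at most $2\rho e^{\kappa\rho}+1\le e^{2\kappa\rho}$ of them.
\end{proof}

We also need to know that one value of $x$ cannot serve too many values of $k$.

\begin{lemma}\label{samex}
Fix $x$ and $n$ with $100c_0K\le n\le K^2$. There are $O(K^{3/4})$ values $k\le K$ for which $x$ and $n$ belong to a large solution of \eqref{main}.
\end{lemma}

\begin{proof}
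Discard $k\le K^{3/4}$, and cut the remaining range into $O(K^{1/2})$ intervals of length $K^{1/2}$. It suffices to show that, within one interval, no two distinct unordered pairs of such $k$ have the same sum. Each interval then contains $O(K^{1/4})$ of them.

Suppose $k_1+k_2=k_3+k_4$ with $\{k_1,k_2\}\ne\{k_3,k_4\}$, and write $S_{k_i}(x)=y_i^n$. Put
\[
\alpha=\frac{(k_1+1)(k_2+1)}{(k_3+1)(k_4+1)},\qquad\beta=\frac{y_1y_2}{y_3y_4},\qquad\Lambda=\log\alpha+n\log\beta.
\]
Then $\alpha\ne1$ and $h(\alpha)\le3\log K<n\log2$. So $\alpha$ is not an $n$th power, and $\Lambda\ne0$. Also $|\log\alpha|\le2K^{-1/4}$. From
\[
x^{k+1}\le(k+1)S_k(x)\le(x+1)^{k+1}
\]
we get $|\Lambda|\le(2K+2)/x$, and in particular $|\log\beta|\le1/n$. Finally $y_i^n\le x^{K+1}$, so $h(\beta)\le3K(\log x)/n$.

Apply Corollary~\ref{twolog} with $G=\frac14\log K$, $a=3\log K$ and $b=3K(\log x)/n$. It gives
\[
\log x-\log(2K+2)\le\frac{36c_0K}n\log x\le0.36\log x.
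\]
This is impossible for a large solution.
\end{proof}

\section{The cases $k\le K$ and $n\le N$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K$ is large. Put $A=\max\{100c_0,1000\kappa\}$, so that $A\ge10^5$. There are at most $AK^2$ pairs with $n<AK$. By \eqref{admissible}, there are $O(KN\log\log K/\log K)$ pairs in which $k$ is not admissible. Among the remaining pairs, Corollary~\ref{smallexp} shows that $O(K^2)$ have a small solution.

It remains to count the pairs with a large solution. Fix $n$ with $AK\le n\le N$, and put
\[
\rho=\frac{\log K}{250\kappa}\ge1.
\]
A large solution has $x\ge e^{\kappa n\rho}$. Since $n\rho\ge4K\log K=2W$, Lemma~\ref{twist}(1) gives a representation \eqref{shape}, whatever the value of $k\in[4,K]$. By Theorem~\ref{gap}, at most $e^{2\kappa\rho}=K^{1/125}$ values of $x$ occur for all these $k$ together. By Lemma~\ref{samex}, only $O(K^{4/5})$ values of $k$ occur.

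Summing over $n$, the large solutions account for $O(NK^{4/5})$ pairs. This is within the stated bound.
\end{proof}

\begin{remark}
The argument also passes below the range $n\gg k\log k$ when only prime exponents are counted. Let $AK\le M\le K^2/2$, and consider pairs $(k,p)$ with $k\le K$ and $p\in[M,2M]$ prime. The number $\nu(x)\le K^4$ from Corollary~\ref{smallexp} has at most four prime factors exceeding $K$. So Proposition~\ref{small} and the proof above show that the proportion of exceptional pairs is
\[
\ll\frac{K^2\log K}{M^2}+\frac{\log\log K}{\log K}.
\]
This tends to zero once $M/(K\sqrt{\log K})\to\infty$.
\end{remark}

\section{The case of even $k$ and $n=2$}

The congruence tests of \cite{Haj,P26} exploit periodicity in $k$ for one $x$ at a time. To treat almost all $x$, we use many primes $p$ for which $p-1$ divides a single small integer. This device is familiar from the work of Adleman, Pomerance and Rumely \cite{APR}.

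\begin{lemma}\label{nonresidue}
Let $k\ge2$ be even and let $p\equiv3\pmod4$ be prime. Then $S_k(x)$ modulo $p$ depends only on $x$ modulo $p^2$ and $k$ modulo $p-1$. It is a quadratic non-residue for at least $p^2/6$ classes of $x$.
\end{lemma}

\begin{proof}
The first claim is immediate. Since $S_k(x)-S_k(x-1)=x^k$, one of these two values is non-zero modulo $p$ whenever $p\nmid x$. So at least $p(p-1)/2$ classes give a non-zero value. The involution $x\mapsto-1-x$ changes the sign of $S_k(x)$, and $-1$ is a non-residue. Hence half of these classes give non-residues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Put $z=\frac12\log X$ and $w=z/(\log z)^2$. Let $m=e^{O(w)}$ be the least common multiple of the positive integers up to $w$. Let $\mathcal P$ be the set of primes $p\le z$ with $p\equiv3\pmod4$ and $p-1\mid m$.

If $p-1\nmid m$, then $p-1$ is divisible by a prime power exceeding $w$. Proper prime powers account for $O(z/\sqrt w)$ primes $p\le z$. Otherwise $p=bq+1$ with $q$ prime and $b\le(\log z)^2$. By Brun's sieve, the number of such $p$ is
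\[
\ll\sum_{b\le(\log z)^2}\frac z{\varphi(b)(\log z)^2}\ll\frac{z\log\log z}{(\log z)^2}.
\]
So $\#\mathcal P\sim z/(2\log z)$, and $\prod_{p\in\mathcal P}p^2\le X$ for large $X$.

Fix an even class of $k$ modulo $m$. By Lemma~\ref{nonresidue} and the Chinese remainder theorem, at most $2X(5/6)^{\#\mathcal P}$ integers $x\le X$ make $S_k(x)$ a square for some $k$ in this class. Now sum over the classes, and note that $\log m=o(\#\mathcal P)$.
\end{proof}

\section{Conclusions}

We have shown that Sch\"affer's conjecture holds for a positive proportion of the pairs $(k,n)$, and for almost all $x$ when $n=2$ and $k$ is even. The full conjecture remains open. For even $k$ it contains the Erd\H{o}s--Moser equation $S_k(x)=(x+1)^k$. Our results are counting statements, so they do not identify the pairs for which the conjecture holds. The constants in Theorem~\ref{thm:main} are effective, but the resulting proportion is very small.

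Two steps prevent us from reaching density one. Theorem~\ref{gap} leaves $K^{O(K/n)}$ large values of $x$, which is useful only when $n$ exceeds a constant multiple of $K$. Proposition~\ref{small} uses nothing about the Bernoulli numerator except its size, and it needs the same restriction. Treating $n\ge\varepsilon k$ for every $\varepsilon>0$ by this method would require an improvement in both.

\end{document}
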